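\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\Av}{\overline{\mathbf E}}

\title{Irrationality of some series of Erd\H{o}s with exponents $n+f(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1957 Erd\H{o}s left open the irrationality of $\sum_n t^{-n-f(n)}$ for integers $t\geq2$, when $f$ is the divisor function, its negative, the sum of divisors, the greatest prime factor or Euler's function.
We prove irrationality in every base in the first four cases, and in all but finitely many bases in the fifth.
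The two divisor series are moreover linearly independent together with $1$.
For them the main step is to construct gaps of length $(\log X)^{1-\varepsilon}$ among the integers $n\pm d(n)$ of size about $X$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given an integer $t\geq 2$ and an integer-valued arithmetic function $f$, put
\[
S_f(t)=\sum_{n=1}^\infty \frac1{t^{\,n+f(n)}}.
\]
Let $d(n)$ be the number of divisors of $n$, $\sigma(n)$ their sum, $P(n)$ the greatest prime factor of $n$, $\omega(n)$ the number of its distinct prime factors, and $\varphi(n)$ Euler's function.
At the beginning of \cite{Er57}, Erd\H{o}s remarks that he can prove the irrationality of $S_{\omega}(t)$ and $S_{-\omega}(t)$, and he lists the cases $f=d,\,-d,\,\sigma,\,P,\,\varphi$ as unsolved.
We settle four of these five cases.

\begin{theorem}\label{thm:main}
For every integer $t\geq2$, the numbers $S_d(t)$, $S_{-d}(t)$, $S_\sigma(t)$ and $S_P(t)$ are irrational.
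Moreover $1$, $S_d(t)$, $S_{-d}(t)$ are linearly independent over $\Q$.
\end{theorem}

The argument for the divisor function also gives the following result on gaps.

\begin{theorem}\label{thm:gaps}
Let $0<\varepsilon<1$. For every sufficiently large $X$ there is an integer $m\in(X,2X]$ such that no integer in $(m,\,m+(\log X)^{1-\varepsilon}]$ has the form $n+d(n)$ or $n-d(n)$.
\end{theorem}

For Euler's function our answer is partial. It leaves finitely many bases undecided, and $t=2$ is one of them.

\begin{theorem}\label{thm:phi}
The number $S_\varphi(t)$ is irrational for every sufficiently large integer $t$.
\end{theorem}

\subsection{Notation}
The letters $p,q$ denote primes, and $P(1)=1$.
We write $\{x\}$ for the fractional part of $x$, $\|x\|$ for its distance to $\Z$, and $\log_2$ for the binary logarithm.
The \emph{upper mean} of a function $g$ on a residue class $\cC=b+Q\Z$ is
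\[
\Av_{\cC}\,g=\limsup_{X\to\infty}\ \frac QX\sum_{1\le m\le X,\ m\in\cC}g(m).
\]
The base $t$ is fixed from now on. We write $S_f=S_f(t)$ and $u=1/(t-1)$.

\section{Remarks on the method and on earlier work}

Let $r_f(m)$ be the number of $n\geq1$ with $n+f(n)=m$, so that $S_f=\sum_{m\geq0}r_f(m)t^{-m}$.
Such a series is irrational if its coefficients have long runs of zeros that are not followed by large values.
This is how Erd\H{o}s \cite{Er57} treated $\sum t^{-\varphi(n)}$ and $\sum t^{-\sigma(n)}$, whose exponents form sets of density zero.
Kaneko, Suzuki and Tachiya \cite{KST} have recently refined his criterion, but they also require the support to have density zero.
That hypothesis fails here.
Gabdullin, Iudelevich and Luca \cite{GIL} proved that the integers $n+d(n)$ have positive lower density, and likewise the integers $n+\varphi(n)$.
They also bounded the upper densities by $0.94$ and $0.93$, which does not produce long gaps.

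For the divisor function, Erd\H{o}s located the difficulty in showing that
\[
\max_{n\le m}\,(n+d(n))<\min_{n>m}\,(n+d(n))
\]
for infinitely many $m$.
We do not prove this inequality. Instead we let integers $n\le m$ jump over the intended gap, and only prevent them from landing in it.
Apart from rare exceptions, $d$ takes just $(\log X)^{o(1)}$ values near $X$, so few integers $n$ are likely to land there.
We make each of them overshoot by giving it many prime factors.
Prescribing prime factors of neighbouring integers by congruences, and then averaging over the resulting progression, is the device of Erd\H{o}s \cite{Er48}.
To obtain linear independence we place a gap of $r_d$, together with a later nonzero value of $r_d$, inside a longer gap of $r_{-d}$.
This is a version of the nested gaps argument of Bradshaw \cite{Br}, which Ghidelli \cite[\S3]{Gh} formulated as a criterion for linear independence. A related device is \cite[Lemma 4]{Er57}.

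For $\sigma$, a progression of fixed modulus already gives long gaps.
For $P$ we argue in the opposite direction: $r_P$ has mean at most $1$ and vanishes too rarely to supply the carries that a periodic expansion would need.
For $\varphi$ we combine a count of carries with the density theorem of \cite{GIL}.

\section{Small tails and nested gaps}

For each of our five functions $f$, define the \emph{tail}
\[
T_f(m)=\sum_{j\geq1}r_f(m+j)\,t^{-j}\qquad(m\geq0).
\]
It follows from the definition that, for $m\geq1$,
\begin{equation}\label{eq:tail}
T_f(m)>0,\qquad T_f(m)\equiv t^mS_f \pmod 1,\qquad r_f(m)=tT_f(m-1)-T_f(m).
\end{equation}

\begin{proposition}\label{prop:nested}
If $T_f(m)\to0$ along a sequence of integers $m$, then $S_f$ is irrational.
If also $T_g(m)/T_f(m)\to0$ along that sequence, then $1,S_f,S_g$ are linearly independent over $\Q$.
\end{proposition}

\begin{proof}
If $\alpha S_f\in\Z$ for an integer $\alpha\geq1$, then $\alpha T_f(m)$ is a positive integer for every $m$, so it cannot tend to $0$.

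For the second assertion, suppose that $\alpha S_f+\beta S_g\in\Z$ with $\alpha,\beta\in\Z$.
The integer $\alpha T_f(m)+\beta T_g(m)$ tends to $0$ along the sequence, so it eventually vanishes.
Dividing by $T_f(m)$ and passing to the limit gives $\alpha=0$. Then $\beta=0$ because $T_g(m)>0$.
\end{proof}

\section{Two bounds for tails}

The first bound is pointwise. It holds because $d$ takes few distinct values, a fact studied in detail by Erd\H{o}s and Mirsky \cite{EM}.

\begin{lemma}\label{lem:pointwise}
Let $f\in\{d,-d\}$ and $1\le K\le m$. If $r_f(m+i)=0$ for $1\le i\le K$, then
\[
T_f(m)\ll t^{-K}\exp\bigl(c\sqrt{\log 2m}\,\bigr),
\]
where $c$ and the implied constant are absolute.
\end{lemma}

\begin{proof}
Let $N\geq2$. Since $d(n)\le n/2+1$, a solution of $n+f(n)=N$ satisfies $n\le3N$, and it is determined by $d(n)$.
In turn $d(n)$ is determined by the exponents in the factorization of $n$, which form a partition of an integer not exceeding $\log_2 3N$.
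An integer $k$ has at most $e^{O(\sqrt k)}$ partitions. Hence $r_f(N)\le\exp(c\sqrt{\log N})$.
As $m+K+j\le 2m(1+j)$, we get
\[
T_f(m)\le t^{-K}e^{c\sqrt{\log 2m}}\sum_{j\geq1}2^{-j}e^{c\sqrt{\log(1+j)}},
\]
and the last series converges.
\end{proof}

The second bound holds on average. It applies to indicator functions, and to $g=r_f$ when $f\geq0$.

\begin{lemma}\label{lem:mean}
Let $g\geq0$ satisfy $\sum_{1\le m\le X}g(m)\le X$ for all $X\geq1$, and put $G(m)=\sum_{j\geq1}g(m+j)t^{-j}$.
Then for every residue class $\cC$,
\[
\Av_{\cC}\,G\le\sum_{j\geq1}t^{-j}\,\Av_{\cC+j}\,g .
\]
\end{lemma}

\begin{proof}
Let $Q$ be the modulus of $\cC$.
The terms with $j>J$ contribute at most $Q\sum_{j>J}(1+j)t^{-j}$ to the upper mean of $G$.
Apply subadditivity to the remaining terms and let $J\to\infty$.
\end{proof}

\section{The divisor function along a progression}

In this section and the next, $X\to\infty$ and
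\[
L=\log X,\qquad Y=L^4,\qquad V=\max_{s\le Y^4}d(s).
\]
The bound $d(s)\ll_\eta s^\eta$, valid for all $\eta>0$, gives $V=L^{o(1)}$. Therefore the set
\[
\cV=\{2^jv:\ j\geq0,\ 1\le v\le V\}\cap[1,Y]
\]
has $L^{o(1)}$ elements.
Call $n$ \emph{regular} if its powerful part $s=\prod_{p^k\Vert n,\ k\geq2}p^k$ is at most $Y^4$.
Since $d(n)=2^{\omega(n/s)}d(s)$, every regular $n$ satisfies
\begin{equation}\label{eq:regular}
2^{\omega(n)}\le d(n)\le V2^{\omega(n)},\qquad\text{and}\qquad d(n)\in\cV\ \text{ if }\ d(n)\le Y.
\end{equation}

We use the following case of Shiu's theorem \cite{Sh}: uniformly for $x\geq2$, $k\le x^{1/2}$ and $\gcd(b,k)=1$,
\begin{equation}\label{eq:shiu}
\sum_{n\le x,\ n\equiv b\ (\mathrm{mod}\ k)}d(n)^2\ll\frac xk(\log x)^3 .
\end{equation}

\begin{proposition}\label{prop:progression}
Fix $\eta>0$ and let $X$ be large in terms of $\eta$.
Let $\cH$ be a set of at most $L^{1-\eta}$ integers in $[-2Y,2Y]$, and let $h_0\in[-2Y,2Y]$ be an integer outside $\cH$.
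Then there is an integer $m\in(X,2X]$ such that:
\begin{enumerate}
\item[(i)] $d(m+h)>3Y$ for all $h\in\cH$;
\item[(ii)] $m+h$ is regular for all $h\notin\cH$ with $|h|\le2Y$;
\item[(iii)] $d(m+h)<|h|/2$ for all $h\notin\cH$ with $Y/2\le|h|\le X^{1/2}$;
\item[(iv)] $L^{0.69}\le d(m+h_0)\le L^{0.7}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct a progression on which (i) always holds, and show that almost all of its members satisfy (ii)--(iv).

\emph{The progression.}
Put $J=\lceil\log_24Y\rceil$ and $I=\cH\times\{1,\dots,J\}$, so that $\#I\le L$.
For $\iota\in I$ let $h_\iota$ be the first coordinate of $\iota$.
The interval $(4Y,8Y]$ contains $\gg L^4/\log L$ primes.
We may therefore select in it pairwise disjoint sets of $\lceil L^2\rceil$ primes, one set for each $\iota\in I$.
Choose a prime $q_\iota$ from each set, uniformly and independently at random.
Let $M=\prod_\iota q_\iota$, and let $a$ satisfy $a\equiv-h_\iota\pmod{q_\iota}$ for all $\iota$.
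Since $\log M\ll L^{1-\eta}(\log L)^2$, we have $M=X^{o(1)}$.

For $h\notin\cH$ put $g_h=\gcd(a+h,M)$. This is the product of those $q_\iota$ that divide $h-h_\iota$.
If $|h|\le 2Y$ then $0<|h-h_\iota|\le4Y$, so
\begin{equation}\label{eq:coprime}
g_h=1\qquad(h\notin\cH,\ |h|\le2Y).
\end{equation}
If $|h|\le X^{1/2}$, the nonzero integer $h-h_\iota$ has at most $L$ prime factors, so $q_\iota$ divides it with probability at most $1/L$.
By independence, the expectation of $d(g_h)^2$ is at most $(1+3/L)^{L}\le e^3$.
Hence we can fix the primes $q_\iota$ so that
\begin{equation}\label{eq:gcd}
\sum_{\substack{h\notin\cH\\ Y/2\le|h|\le X^{1/2}}}\frac{d(g_h)^2}{h^2}\ll\frac1Y .
\end{equation}
Let $\cM$ be the set of $m\in(X,2X]$ with $m\equiv a\pmod M$. It has $X/M+O(1)$ elements.
If $m\in\cM$ and $h\in\cH$, then $m+h$ has at least $J$ distinct prime factors, which gives (i).

\emph{Property (ii).}
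A powerful number $s$ has a square divisor that is at least $s^{2/3}$.
So if $h$ is as in (ii) and $m+h$ is not regular, then $k^2\mid m+h$ for some $k$ with $Y^{4/3}<k\le\sqrt{3X}$.
By \eqref{eq:coprime}, $k$ is coprime to $M$.
The number of $m\in\cM$ violating (ii) is thus
\[
\ll Y\sum_{Y^{4/3}<k\le\sqrt{3X}}\Bigl(\frac X{Mk^2}+1\Bigr)\ll\frac{X}{MY^{1/3}}+YX^{1/2}=o(X/M).
\]

\emph{Property (iii).}
Let $h$ be as in (iii).
As $m$ runs through $\cM$, the integer $n=(m+h)/g_h$ is at most $3X/g_h$ and stays in one reduced class modulo $M/g_h$.
Since $d(m+h)\le d(g_h)d(n)$, the estimate \eqref{eq:shiu} gives
\[
\sum_{m\in\cM}d(m+h)^2\ll d(g_h)^2\,\frac XM\,L^3 .
\]
So $d(m+h)\geq|h|/2$ for only $O(d(g_h)^2h^{-2}L^3X/M)$ elements $m\in\cM$.
Summing over $h$ and using \eqref{eq:gcd}, we see that (iii) fails for $O(X/(ML))$ of them.

\emph{Property (iv).}
We use Tur\'an's variance argument.
Let $\omega^*(n)$ count the prime factors $p\le X^{1/10}$ of $n$ with $p\nmid M$, and put
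\[
\lambda=\sum_{p\le X^{1/10},\ p\nmid M}\frac1p=\log L+O(1).
\]
Here we used $\sum_{p\mid M}1/p\le L/Y$.
If $k$ is coprime to $M$, then $k\mid m+h_0$ for $X/(Mk)+O(1)$ elements $m\in\cM$.
Expanding the square gives
\[
\sum_{m\in\cM}\bigl(\omega^*(m+h_0)-\lambda\bigr)^2\ll\lambda\frac XM+X^{1/5}.
\]
By \eqref{eq:coprime} we have $\omega(m+h_0)=\omega^*(m+h_0)+O(1)$.
So for all but $o(X/M)$ elements $m\in\cM$, the integer $m+h_0$ is regular and $\omega(m+h_0)=\log L+O((\log L)^{2/3})$.
For these $m$, \eqref{eq:regular} gives $d(m+h_0)=L^{\log2+o(1)}$. Since $\log 2=0.693\ldots$, property (iv) follows.
\end{proof}

\section{Proof of the results on the divisor function}

\subsection{The set of shifts}\label{sec:shifts}
Fix $0<\varepsilon<1$ and let $K_+,K_-\le L^{1-\varepsilon}$ be positive integers. Define
\[
\cH=\{i-v:\ 1\le i\le K_+,\ v\in\cV\}\ \cup\ \{i+v:\ 1\le i\le K_-,\ v\in\cV\}.
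\]
For large $X$ we have $\cH\subseteq[-2Y,2Y]$ and $\#\cH\le L^{1-\varepsilon/2}$.
Let $h_0$ be the largest negative integer outside $\cH$.
Only the first of the two sets has negative elements, so
\begin{equation}\label{eq:h0}
|h_0|\le K_+\cdot\#\cV+1 .
\end{equation}
Let $m$ be the integer given by Proposition~\ref{prop:progression} with $\eta=\varepsilon/2$.

\subsection{A gap for each series}
We claim that, for each choice of sign,
\begin{equation}\label{eq:gap}
r_{\pm d}(m+i)=0\qquad(1\le i\le K_\pm).
\end{equation}
Suppose that $n\pm d(n)=m+i$ with $1\le i\le K_\pm$. Write $n=m+h$, so that $h=i\mp d(n)$.
Since $n\ll X$, we have $d(n)=X^{o(1)}$ and hence $|h|\le X^{1/2}$.

If $h\in\cH$, then $d(n)=|i-h|\le3Y$, contrary to (i).
So $h\notin\cH$, and the definition of $\cH$ shows that $d(n)\notin\cV$.

If $d(n)\le Y$, then $|h|\le2Y$, so $n$ is regular by (ii). Then $d(n)\in\cV$ by \eqref{eq:regular}, a contradiction.
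If $d(n)>Y$, then $i\le Y/2$ gives $Y/2\le|h|\le2d(n)$, contrary to (iii).
This proves \eqref{eq:gap}.

Taking $K_+=K_-=\lfloor L^{1-\varepsilon}\rfloor$ proves Theorem~\ref{thm:gaps}.

\subsection{Nesting the gaps}
Now take $\varepsilon=0.1$, $K_+=\lfloor L^{0.6}\rfloor$ and $K_-=\lfloor L^{0.9}\rfloor$.
By \eqref{eq:h0} we have $-L^{0.61}\le h_0<0$.
So by (iv), the integer $n=m+h_0$ satisfies
\[
m<n+d(n)\le m+L^{0.7}.
\]
Together with \eqref{eq:gap} and Lemma~\ref{lem:pointwise}, this gives
\[
t^{-L^{0.7}}\le T_d(m)\le t^{-K_+}e^{O(\sqrt L)},\qquad T_{-d}(m)\le t^{-K_-}e^{O(\sqrt L)} .
\]

\subsection{Conclusion}
As $X\to\infty$, both $T_d(m)$ and $T_{-d}(m)/T_d(m)$ tend to $0$.
By Proposition~\ref{prop:nested}, the numbers $1,S_d,S_{-d}$ are linearly independent over $\Q$.
In particular $S_d$ and $S_{-d}$ are irrational.

\section{The sum of divisors}

We need a classical fact, whose short proof we recall.

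\begin{lemma}\label{lem:divisible}
Fix an integer $Q\geq1$. Outside a set of density zero, $Q$ divides both $\sigma(n)$ and $\varphi(n)$.
\end{lemma}

\begin{proof}
If $p\Vert n$ and $p\equiv-1\pmod Q$, then $Q\mid\sigma(n)$.
The integers $n$ with no such prime $p\le z$ have density $\prod(1-1/p+1/p^2)$, where the product is over the primes $p\le z$ with $p\equiv-1\pmod Q$.
By Dirichlet's theorem this tends to $0$ as $z\to\infty$.
For $\varphi$, use the primes $p\equiv1\pmod Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $S_\sigma$]
Consider a class $b+Q\Z$ and a divisor $g$ of $\gcd(b,Q)$.
Suppose that $n+\sigma(n)$ lies in this class and is at most $X$.
By Lemma~\ref{lem:divisible}, all but $o(X)$ such $n$ satisfy $n\equiv b\pmod Q$.
For these $n$ we have $g\mid n$, hence $\sigma(n)/n\geq\sigma(g)/g$, and hence $n\le Xg/\sigma(g)$. Therefore
\[
\Av_{b+Q\Z}\,r_\sigma\le g/\sigma(g)\le1 .
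\]

Let $K\geq2$. Since $\sum1/p$ diverges, there are pairwise coprime integers $g_1,\dots,g_K$ with $\sigma(g_j)/g_j\geq K$.
Let $\cC$ be the class modulo $g_1\cdots g_K$ defined by $m\equiv-j\pmod{g_j}$ for $1\le j\le K$.
Then $\Av_{\cC+j}\,r_\sigma$ is at most $1/K$ for $1\le j\le K$, and at most $1$ for every $j$.
Lemma~\ref{lem:mean} gives $\Av_\cC\,T_\sigma\le 1/K+2^{-K}$.
Since $K$ is arbitrary, $\liminf_{m} T_\sigma(m)=0$, and Proposition~\ref{prop:nested} applies.
\end{proof}

\section{The greatest prime factor}

\subsection{A criterion for coefficients that seldom vanish}

\begin{proposition}\label{prop:fewzeros}
Let $f\geq0$ and let $z$ be the indicator function of $\{m:\ r_f(m)=0\}$. Suppose that:
\begin{enumerate}
\item[(a)] $\Av_\cC\,r_f\le1$ for every residue class $\cC$;
\item[(b)] $\Av_\cC\,z\le1/5$ for every residue class $\cC$;
\item[(c)] the set of $m$ with $r_f(m)\neq1$ has positive upper density.
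\end{enumerate}
Then $S_f$ is irrational.
\end{proposition}

\begin{proof}
Put $y(m)=T_f(m)-u$ and $Z(m)=\sum_{j\geq1}z(m+j)t^{-j}$.
Since $u=\sum_{j\geq1}t^{-j}$ and $1-r_f\le z$, we have
\begin{equation}\label{eq:deficit}
\max(-y(m),0)\le Z(m).
\end{equation}
By (a), (b) and Lemma~\ref{lem:mean}, every class $\cC$ satisfies $\Av_\cC\,y\le0$ and $\Av_\cC\,Z\le u/5$.

Suppose that $S_f$ is rational.
From $tu=u+1$ and \eqref{eq:tail} we get $y(m)\equiv t^m(S_f-u)\pmod1$.
So $\{y(m)\}$ is eventually periodic, and its eventual values form a cycle of the map $x\mapsto\{tx\}$.

Assume first that this cycle consists of $0$ alone.
For large $m$, $y(m)$ is then an integer greater than $-u\geq-1$, so $y(m)\geq0$.
Since $\Av_\Z\,y\le0$, we have $y(m)=0$ outside a set of density zero.
By \eqref{eq:tail}, $r_f(m)=tu-u=1$ outside a set of density zero, contrary to (c).

Otherwise, choose $x$ in the cycle with $\|x\|>0$ as large as possible.
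If $\|x\|<1/(t+1)$, then $\|tx\|=\min(t\|x\|,1-t\|x\|)>\|x\|$, which is impossible.
So $\|x\|\geq1/(t+1)$, and hence $x(1-x)\geq t/(t+1)^2$.
Take a class $\cC$ such that $y(m)\in x+\Z$ for all large $m\in\cC$.
Every $y\in x+\Z$ satisfies
\[
(1-x)(x-y)\le\max(-y,0).
\]
Indeed, this is clear for $y\geq x$, and for $y=x-k$ with $k\geq1$ it reads $k-kx\le k-x$.
Combining it with \eqref{eq:deficit} gives $x(1-x)\le Z(m)+(1-x)y(m)$ for all large $m\in\cC$.
Taking upper means, we obtain $x(1-x)\le u/5$. Thus
\[
\frac{t(t-1)}{(t+1)^2}\le\frac15 .
\]
This is false, because the left side is at least $2/9$ for $t\geq2$.
\end{proof}

We now check (a)--(c) for $f=P$. Apart from $n=1$, the solutions of $n+P(n)=m$ correspond, through $n=pk$, to the factorizations
\begin{equation}\label{eq:factor}
m=p(k+1),\qquad k\geq1,\quad P(k)\le p .
\end{equation}
Let $\rho$ be Dickman's function. It equals $1$ on $[0,1]$, it equals $1-\log v$ for $v\in[1,2]$, and it tends to $0$ at infinity.
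We use the following theorem of Buchstab \cite{Bu} (see also \cite{No}).
For fixed $Q$, $b$ and $\varepsilon>0$, as $x\to\infty$ we have
\begin{equation}\label{eq:smooth}
\#\{k\le x:\ k\equiv b\ (\mathrm{mod}\ Q),\ P(k)\le y\}=\frac xQ\Bigl(\rho\Bigl(\frac{\log x}{\log y}\Bigr)+o(1)\Bigr),
\end{equation}
uniformly for $y\geq x^\varepsilon$.
It is usually stated for reduced classes. The general case follows on dividing by $\gcd(b,Q)$.

\subsection{Condition (a)}
Fix $Q$ and a small $\varepsilon>0$.
By \eqref{eq:smooth} and Mertens' theorem, the number of $n\le X$ with $P(n)\notin(X^\varepsilon,X^{1-\varepsilon}]$ is at most $(\theta+o(1))X$, where $\theta=\rho(1/\varepsilon)-\log(1-\varepsilon)$.

For large $X$, a prime $p\in(X^\varepsilon,X^{1-\varepsilon}]$ is coprime to $Q$.
By \eqref{eq:smooth}, the integers $m\le X$ of the form \eqref{eq:factor} with this $p$ are equally distributed modulo $Q$, up to an error $o(X/p)$ that is uniform in $p$.
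These errors add up to $o(X)$, and the total number of solutions with $m\le X$ is at most $X$.
Hence $\Av_\cC\,r_P\le1+Q\theta$ for each class $\cC$ modulo $Q$. Letting $\varepsilon\to0$ gives (a).

\subsection{Condition (b)}
Fix a class $\cC$ modulo $Q$ and a small $\varepsilon>0$.
Let $p=X^w$ be a prime with $2/5<w\le1-\varepsilon$.
The integers $N$ with $2\le N\le X/p$ and $pN\in\cC$ lie in one class modulo $Q$.
By \eqref{eq:smooth}, each of the conditions $P(N)\le p$ and $P(N-1)\le p$ holds for a proportion $\rho(1/w-1)+o(1)$ of them.
So both hold for a proportion at least $2\rho(1/w-1)-1+o(1)$.

For such $N$, the integer $m=pN$ has the form \eqref{eq:factor}, so $r_P(m)\geq1$.
Also $P(m)=p$, so no $m$ is counted twice.
We sum over $p$ by Mertens' theorem and let $\varepsilon\to0$.
This shows that the lower density of $\{m:\ r_P(m)\geq1\}$ relative to $\cC$ is at least
\begin{align*}
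\int_{2/5}^1\bigl(2\rho(1/w-1)-1\bigr)\frac{dw}w
&=\log\frac52-2\int_1^{3/2}\frac{\log v}{1+v}\,dv\\
&\geq\log\frac52-\int_1^{3/2}\log v\,dv\\
&=\log\frac52-\frac32\log\frac32+\frac12=0.808\ldots
\end{align*}
This exceeds $4/5$, which proves (b).

\subsection{Condition (c)}
We find many $m$ with $r_P(m)\geq2$, by a sieve argument of the kind used by Erd\H{o}s and Pomerance \cite{EP}.
Fix $0<\delta\le1/100$. Let $p$ be a prime in $[X^{1/2-2\delta},X^{1/2-\delta}]$ and put $x=X/p$.
For large $X$, the number of $N\le x$ with a prime factor $q>X^{1/2}$ is
\[
\sum_{X^{1/2}<q\le x}\lfloor x/q\rfloor\geq\bigl(\log(1+2\delta)+o(1)\bigr)x\geq\delta x .
\]

Suppose that such an $N$ also satisfies $P(N-1)>p$.
Then $N=kq$ and $N-1=k'q'$, where $q'$ is prime and $k,k'\le X^{4\delta}$ are coprime.
For given $k,k'$, the pairs $(q,q')$ are values of two linear forms with leading coefficients $k',k$ and determinant $\pm1$.
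The variable runs over an interval of length $x/(kk')\geq X^{1/3}$.
The upper bound sieve for two linear forms \cite[Ch.~2]{HR} bounds the number of prime pairs by
\[
O\Bigl(\frac{x}{\varphi(k)\varphi(k')(\log X)^2}\Bigr).
\]
Since $\sum_{k\le y}1/\varphi(k)\ll\log y$ for $y\geq2$, the sum over $k,k'$ is $O(\delta^2x)$, with an absolute implied constant.
We fix $\delta$ so small that this is at most $\delta x/2$.

There remain at least $\delta x/2$ integers $N\le x$ with a prime factor $q>X^{1/2}$ and with $P(N-1)\le p$.
For each of them, $m=pN\le X$ has the form \eqref{eq:factor} with the prime $p$.
It also has that form with the prime $q$, because $2\le m/q<q$. So $r_P(m)\geq2$.
Each $m$ arises from at most two primes $p$, and $\sum1/p\gg\delta$ over our range.
Hence $r_P(m)\geq2$ for $\gg\delta^2X$ integers $m\le X$, which proves (c).

By Proposition~\ref{prop:fewzeros}, $S_P$ is irrational. This completes the proof of Theorem~\ref{thm:main}.

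\section{Euler's function in large bases}

Let $\gamma$ be the upper density of the set of integers of the form $n+\varphi(n)$.
By \cite[Theorem 1.4]{GIL} we have $\gamma>0$.
Theorem~\ref{thm:phi} therefore follows from the next statement.

\begin{proposition}
If $S_\varphi(t)$ is rational, then $t\le1+25/\gamma^2$.
\end{proposition}

\begin{proof}
Write $r=r_\varphi$ and $T=T_\varphi$. Lemma~\ref{lem:mean} gives $\Av_\Z\,T\le u$.
By \eqref{eq:tail}, the sequence $\{T(m)\}$ is eventually periodic.
Let $\cD$ be the periodic set such that, for large $m$, we have $m\in\cD$ exactly when $\{T(m-1)\}\geq1/t$. Let $\delta$ be its density.

Suppose that $m\notin\cD$ is large and $r(m)\geq1$.
Then $T(m-1)\geq1/t>\{T(m-1)\}$, which forces $T(m-1)\geq1$.
Such $m$ have upper density at most $u$. Hence
\begin{equation}\label{eq:gamma}
\gamma\le\delta+u .
\end{equation}

We claim that $\delta\le4\sqrt u$, and we may assume that $\delta>0$.
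For large $m\in\cD$, \eqref{eq:tail} gives $r(m)\geq1-T(m)$.
Also, by Lemma~\ref{lem:divisible}, $\varphi(n)$ is divisible by the period of $\cD$ for almost all $n$. Therefore
\begin{equation}\label{eq:count}
(\delta-u+o(1))X\le\sum_{m\le X,\ m\in\cD}r(m)=\#\{n\in\cD:\ n+\varphi(n)\le X\}+o(X).
\end{equation}

Put $\eta=\delta/8$ and consider the integers $n\in((1-\eta)X,X]$.
If $n+\varphi(n)\le X$, then $\varphi(n)<\eta X$, so $n/\varphi(n)>1/(2\eta)$.
The function $n/\varphi(n)$ has mean value $\zeta(2)\zeta(3)/\zeta(6)<2$.
So for large $X$, at most $4\eta^2X$ integers of this interval satisfy $n+\varphi(n)\le X$.
The interval contains $(\delta\eta+o(1))X$ elements of $\cD$, and $\delta\eta-4\eta^2=\delta^2/16$.
Thus the right side of \eqref{eq:count} is at most $(\delta-\delta^2/16+o(1))X$.
It follows that $\delta^2\le16u$, as claimed.

Now \eqref{eq:gamma} gives $\gamma\le4\sqrt u+u\le5\sqrt u$, that is, $t-1\le25/\gamma^2$.
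\end{proof}

\end{document}
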